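\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\G}{\Gamma^\star}

\begin{document}

\title{Metastability on the hierarchical lattice for arbitrary ferromagnetic pair potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ising model on the hierarchical lattice, with magnetic field $h>0$ and coupling $J_i>0$ between spins at hierarchical distance $i$, under Metropolis dynamics at low temperature. Den Hollander and Jovanovski analysed the crossover from all spins $-1$ to all spins $+1$ for monotone $\vec J=\{J_i\}$. Outside one special family, their explicit formulas are asymptotic in the dimension $N$. We remove both the monotonicity and the limit. For every $\vec J$ the edge-isoperimetric problem turns out to have nested solutions, given by a lexicographic order in which the hierarchical levels are permuted. From this we obtain the metastable state, the exact energy barrier and the set of critical configurations, for every $N$, every $\vec J$ and every $h$ in the metastable regime. We compute the exact prefactor of the mean crossover time for every $\vec J$ and all but finitely many $h$. For $\vec J$ outside finitely many hyperplanes, and for every monotone $\vec J$, we compute it for all $h$, including the values at which the saddle has plateaus and wells.
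\end{abstract}

\maketitle

\section{Introduction}\label{S1}

At low temperature, an Ising ferromagnet that starts with all its spins opposed to the magnetic field needs a long time to turn them around. The general theory of metastability \cite{OV,BdH} says that, subject to a hypothesis on the energy landscape, the mean of this time is asymptotic to $K^\star e^{\beta\G}$, with $\beta$ the inverse temperature, and that the crossover passes through a set $\cC^\star$ of critical configurations. Finding the triple $(\G,\cC^\star,K^\star)$ on a given graph is a combinatorial problem, at the heart of which lies an isoperimetric inequality.

For the hierarchical lattice this problem was taken up by den Hollander and Jovanovski \cite{dHJ}. They verified the hypothesis for monotone pair potentials. For non-increasing pair potentials they evaluated the triple to leading order as the dimension $N$ tends to infinity, under several further assumptions, and for $J_i=\tilde J/N^i$ they gave formulas at finite $N$. In the present paper the pair potential is an arbitrary positive sequence, and all formulas hold exactly on the finite lattice.

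Section~\ref{S1.1} defines the model and Section~\ref{S1.2} quotes what we need from the general theory. Section~\ref{S1.3} introduces an \emph{effective pair potential} and states the solution of the isoperimetric problem. The main theorems are in Section~\ref{S1.4}. Section~\ref{S1.5} contains examples, a comparison with earlier work, and a description of the one case in which we do not evaluate the prefactor. Sections~\ref{S2}--\ref{S5} contain the proofs.

\subsection{Ising model and Glauber dynamics on the hierarchical lattice}\label{S1.1}

Fix integers $n\geq1$ and $N_1,\dots,N_n\geq2$, and put
\[
\Lambda=\prod_{i=1}^n\{0,\dots,N_i-1\},\qquad d(v,w)=\max\{i\colon v_i\neq w_i\},\qquad d(v,v)=0 .
\]
A \emph{$k$-block} is a closed ball of radius $k$ for the ultrametric $d$. For $k\geq 1$ it consists of $N_k$ blocks of radius $k-1$, its \emph{sub-blocks}. The lattice $\Lambda^n_N$ of \cite{dHJ} is the case $N_1=\dots=N_n=N$. Given $J_1,\dots,J_n>0$ and $h>0$, the Hamiltonian on $\Omega=\{-1,+1\}^\Lambda$ is
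\[
\cH(\sigma)=-\frac12\sum_{\{v,w\}}J_{d(v,w)}\,\sigma(v)\sigma(w)-\frac h2\sum_v\sigma(v),
\]
where the first sum runs over unordered pairs of distinct vertices. If $J_k=J_{k+1}$, then levels $k$ and $k+1$ can be merged into one level with $N_kN_{k+1}$ sub-blocks without changing $\cH$. \emph{We assume throughout that all such mergers have been made.} In particular, a monotone $\vec J$ becomes strictly monotone.

We identify a configuration with the set of its $+1$ spins, call $|\sigma|$ its \emph{volume}, and write $\boxminus=\emptyset$ and $\boxplus=\Lambda$. Then
\begin{equation}\label{eq:E}
E(\sigma):=\cH(\sigma)-\cH(\boxminus)=\partial(\sigma)-h|\sigma|,\qquad \partial(\sigma)=\sum_{v\in\sigma}\sum_{w\notin\sigma}J_{d(v,w)} .
\end{equation}
With $D=\sum_{i=1}^nJ_i(N_i-1)N_1\cdots N_{i-1}$ the total coupling of one spin, the cost of a flip is
\begin{equation}\label{eq:flip}
E(\sigma\cup\{v\})-E(\sigma)=D-h-2\sum_{w\in\sigma}J_{d(v,w)},\qquad v\notin\sigma .
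\end{equation}
Two configurations are \emph{neighbours}, written $\sigma\sim\eta$, when they differ in one spin, and a \emph{path} is a sequence of successive neighbours. The dynamics jumps from $\sigma$ to $\eta\sim\sigma$ at rate $e^{-\beta[E(\eta)-E(\sigma)]_+}$. We write $\mathbb P_\sigma$ and $\mathbb E_\sigma$ for its law and expectation, $\lambda_\beta$ for its spectral gap, and $\tau_A$ for the first time it is in $A$ after its first jump.

\subsection{Metastability and the variational formula for the prefactor}\label{S1.2}

Let $\Phi(\sigma,\eta)$ be the minimum, over paths from $\sigma$ to $\eta$, of the largest value of $E$ on the path, and put $\G=\Phi(\boxminus,\boxplus)$. A path from $\boxminus$ to $\boxplus$ that attains this minimum is \emph{optimal}. The unique global minimum of $E$ is $\boxplus$. The \emph{stability level} of $\sigma\neq\boxplus$ is $V_\sigma=\min_{\eta\colon E(\eta)<E(\sigma)}\Phi(\sigma,\eta)-E(\sigma)$. The hypothesis of the general theory is
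\[
\mathrm{(H)}\qquad V_\sigma<V_\boxminus\quad\text{for all }\sigma\notin\{\boxminus,\boxplus\}.
\]

Suppose that $\G>0$. Let $S^\star$ be the connected component of $\{E\leq\G\}$ that contains $\boxminus$ and $\boxplus$. The components of $\{E<\G\}$ inside $S^\star$ are called \emph{wells}. Those containing $\boxminus$ and $\boxplus$ are denoted by $S_\boxminus$ and $S_\boxplus$. The \emph{critical set} $\cC^\star$ consists of the configurations that have a neighbour in $S_\boxminus$ and are joined to $\boxplus$ by a path in $S^\star\setminus S_\boxminus$. This is \cite[Definition 1.2]{dHJ} with the protocritical set eliminated.

\begin{theorem}[{\cite[Chapter 16]{BdH}, see also \cite[Sections 1.2--1.3]{dHJ}}]\label{thm:BdH}
Suppose that {\rm (H)} holds. Then, as $\beta\to\infty$,
\[
\mathbb P_\boxminus(\tau_{\cC^\star}<\tau_\boxplus\mid\tau_\boxplus<\tau_\boxminus)\to1,\qquad
e^{-\beta\G}\,\mathbb E_\boxminus(\tau_\boxplus)\to K^\star,\qquad
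\lambda_\beta\,\mathbb E_\boxminus(\tau_\boxplus)\to1,
\]
and $\tau_\boxplus/\mathbb E_\boxminus(\tau_\boxplus)$ converges in law to a standard exponential. The prefactor is given by
\begin{equation}\label{eq:var}
\frac1{K^\star}=\min_f\ \frac12\sum_{\sigma,\eta\in S^\star\colon\sigma\sim\eta}[f(\sigma)-f(\eta)]^2,
\end{equation}
where $f\colon S^\star\to[0,1]$ is constant on each well, equals $1$ on $S_\boxminus$ and equals $0$ on $S_\boxplus$.
\end{theorem}

\subsection{The effective pair potential}\label{S1.3}

Define
\begin{equation}\label{eq:Jhat}
T_k(x)=x+\Big(1-\frac1{N_k}\Big)(J_k-x)_+,\qquad \hat J_i=(T_n\circ\dots\circ T_{i+1})(J_i),\qquad \hat J_n=J_n .
\end{equation}
Thus each level pulls the weaker couplings at lower levels towards its own. Let $\pi$ be the permutation with $\hat J_{\pi(1)}\geq\dots\geq\hat J_{\pi(n)}$, where equal values are listed by increasing index. Put
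\[
L_j=\hat J_{\pi(j)},\qquad L_{n+1}=0,\qquad c_j=L_j-L_{j+1}\geq0,\qquad Q_j=N_{\pi(1)}\cdots N_{\pi(j)},\qquad Q_0=1 .
\]
We call $\vec L$ the \emph{effective pair potential}. For $0\leq m<Q_n=|\Lambda|$, write $m=\sum_jm_jQ_{j-1}$ with digits $0\leq m_j<N_{\pi(j)}$, and let $v^m$ be the vertex whose coordinate $\pi(j)$ equals $m_j$ for each $j$. The \emph{reference path} is
\[
\gamma_m=\{v^0,\dots,v^{m-1}\},\qquad 0\leq m\leq Q_n .
\]

We call $\vec J$ \emph{regular} when $\hat J_1,\dots,\hat J_n$ are distinct. The map $T_k$ is strictly increasing and fixes $J_k$. Hence, for $i<k$,
\begin{equation}\label{eq:sign}
\hat J_i-\hat J_k\quad\text{has the same sign as}\quad(T_{k-1}\circ\dots\circ T_{i+1})(J_i)-J_k .
\end{equation}
It follows that the non-regular potentials lie in finitely many hyperplanes, and that every monotone potential is regular. If $\vec J$ is decreasing, then $\pi$ is the identity and $\vec L=\vec J$. If $\vec J$ is increasing, then $\pi$ reverses the levels.

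Let $\cO_m$ be the set of configurations that minimise $\partial$ among those of volume $m$. We call them \emph{minimisers}. Put
\[
\phi_Q(m)=(m\bmod Q)\,(Q-(m\bmod Q)),\qquad p_k=\prod_{i<k\colon\hat J_i>\hat J_k}N_i,\qquad q_k=\prod_{i<k\colon\hat J_i\geq\hat J_k}N_i .
\]

\begin{theorem}\label{thm:iso}
The following hold for every $\vec J$ and every $0\leq m\leq Q_n$.\\
{\rm (1)} $\gamma_m\in\cO_m$ and $\partial(\gamma_m)=\sum_{j=1}^nc_j\phi_{Q_j}(m)$.\\
{\rm (2)} A configuration is a minimiser if and only if, for every $1\le k\le n$ and every $k$-block, the numbers of its $+1$ spins in the $N_k$ sub-blocks satisfy:
\begin{itemize}
\item[(i)] at most one of them is not a multiple of $p_k$;
\item[(ii)] all of them lie in $[sq_k,(s+1)q_k]$ for some integer $s$.
\end{itemize}
{\rm (3)} Every minimiser lies on a path $\boxminus=\xi_0\subset\xi_1\subset\dots\subset\xi_{Q_n}=\boxplus$ of minimisers.\\
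{\rm (4)} If $\vec J$ is regular, then $\cO_m$ is the set of images of $\gamma_m$ under the isometries of $\Lambda$. Moreover $|\cO_m|=\cN_n(m)$, where $\cN_0\equiv1$ and, for $m=(sN_k+e)q_k+r$ with $0\leq e<N_k$ and $0\leq r<q_k$,
\[
\cN_k(m)=\binom{N_k}{e}(N_k-e)^{\mathbf 1_{\{r>0\}}}\,\cN_{k-1}\big((s+1)q_k\big)^e\,\cN_{k-1}(sq_k+r)\,\cN_{k-1}(sq_k)^{N_k-e-1}.
\]
Factors with exponent $0$ are omitted.
\end{theorem}

\subsection{Main theorems}\label{S1.4}

By Theorem~\ref{thm:iso}, the lowest energy at volume $m$ is
\begin{equation}\label{eq:F}
F(m)=\sum_{j=1}^nc_j\phi_{Q_j}(m)-hm .
\end{equation}
Let $\cM$ be the set of maximisers of $F$ on $\{0,\dots,Q_n\}$. We call its elements \emph{critical volumes}.

\begin{theorem}\label{thm:H}
For every $\vec J$, hypothesis {\rm (H)} holds if and only if $h<D$.
\end{theorem}

The condition $h<D$ is Assumption (A1) of \cite{dHJ}. It is in force in all the statements below.

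\medskip\noindent
$\bullet$ {\bf Communication height.}
Starting from $g_n=L_nQ_n-h$, choose integers $a_n,\dots,a_1$ as follows. Given $g_j$, put $x_j=g_j/(2L_jQ_{j-1})$. If $j\geq2$, then choose $a_j\in\{0,\dots,N_{\pi(j)}-1\}$ with $a_j\leq(x_j)_+\leq a_j+1$, and set
\begin{equation}\label{eq:rec}
g_{j-1}=g_j+(c_{j-1}-2a_jL_j)\,Q_{j-1}.
\end{equation}
Finally, let $a_1$ be an element of $\{0,\dots,N_{\pi(1)}\}$ nearest to $x_1$. Each step offers one or two choices. Any sequence obtained in this way is called \emph{admissible}.

\begin{theorem}\label{thm:Gamma}
For every $\vec J$ and every admissible sequence,
\[
\G=\max_mF(m)=\sum_{j=1}^nL_jQ_{j-1}^2\,a_j(2x_j-a_j).
\]
The critical volumes are precisely the numbers $\sum_ja_jQ_{j-1}$ with $(a_j)$ admissible.
\end{theorem}

\begin{corollary}\label{cor:Gamma}
Let $\ell$ be the largest $j$ for which $G_j=\sum_{i\geq j}c_iQ_i-h$ is positive. Then
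\[
-\frac{L_\ell}4\leq\G-\frac{G_\ell^2}{4L_\ell}\leq\frac14\sum_{i<\ell}c_iQ_i^2 .
\]
\end{corollary}

\noindent
$\bullet$ {\bf Critical configurations.}
For $\sigma$ with $E(\sigma)=\G$, consider its neighbours of volume $|\sigma|\pm1$. Let $u^\pm(\sigma)$ be the number of those with energy $<\G$, and let $Z^\pm(\sigma)$ be the set of those with energy $=\G$. Both are read off from \eqref{eq:flip}. Put
\[
\cM^\pm=\{M\in\cM\colon M\pm1\notin\cM\}.
\]
For $M\in\cM^\pm$, let $\cT^\pm_M$ be the set of endpoints $\eta_k$ of the sequences
\begin{equation}\label{eq:flat}
\eta_0\in\cO_M,\qquad\eta_i\in Z^\pm(\eta_{i-1}),\quad 1\leq i\leq k,\qquad k\geq0 .
\end{equation}
We call $h$ \emph{non-resonant} when $\cM$ has a single element $M$ and $Z^-(\xi)=Z^+(\xi)=\emptyset$ for all $\xi\in\cO_M$. A resonant $h$ satisfies $h(|\sigma|-|\eta|)=\partial(\sigma)-\partial(\eta)$ for two configurations of different volumes. Hence \emph{for each $\vec J$ only finitely many $h$ are resonant}.

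\begin{theorem}\label{thm:C}
For every $\vec J$ and every $h$, $\cC^\star=\cT^-_M$ with $M=\min\cM$. In particular, $\cC^\star=\cO_M$ when $h$ is non-resonant. Furthermore, for each $M\in\cM$, every optimal path meets $\cO_M$, and no proper subset of $\cO_M$ has this property.
\end{theorem}

\noindent
$\bullet$ {\bf Prefactor.}
For $\sigma$ with $E(\sigma)=\G$, define by recursion on the volume
\begin{equation}\label{eq:kappa}
\kappa^\pm(\sigma)=u^\pm(\sigma)+\sum_{\eta\in Z^\pm(\sigma)}\frac{\kappa^\pm(\eta)}{|Z^\mp(\eta)|+\kappa^\pm(\eta)},
\end{equation}
and put
\[
C_M^\pm=\sum_{\xi\in\cO_M}\kappa^\pm(\xi),\qquad C^0_M=\sum_{\xi\in\cO_M}|Z^+(\xi)| .
\]

\begin{theorem}\label{thm:K}
{\rm (1)} For every $\vec J$ and every non-resonant $h$, with $\cM=\{M\}$,
\[
\frac1{K^\star}=\sum_{\xi\in\cO_M}\frac{u^-(\xi)\,u^+(\xi)}{u^-(\xi)+u^+(\xi)} .
\]
{\rm (2)} For every regular $\vec J$ and every $h$,
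\begin{equation}\label{eq:K}
K^\star=\sum_{M\in\cM^-}\frac1{C^-_M}+\sum_{M\in\cM^+}\frac1{C^+_M}+\sum_{M\in\cM\setminus\cM^+}\frac1{C^0_M},
\end{equation}
and here $C^\pm_M=\cN_n(M)\,\kappa^\pm(\gamma_M)$ and $C^0_M=\cN_n(M)\,|Z^+(\gamma_M)|$.\\
{\rm (3)} For every $\vec J$ and every $h$, $K^\star$ is at least the right-hand side of \eqref{eq:K}.
\end{theorem}

For non-increasing $\vec J$ the recursion \eqref{eq:kappa} becomes a continued fraction with at most $n$ terms. Fix $M\in\cM$ and a sign $\pm$. For $1\leq b\leq n$ put
\begin{gather*}
r_b=(\pm M)\bmod Q_b,\qquad\nu_1=Q_1-r_1,\qquad\nu_b=(Q_b-r_b)-(Q_{b-1}-r_{b-1})\quad(b\geq2),\\
\delta_b=\frac1{J_b}\Big[\frac{F(M\pm1)-\G}2+\sum_{i<b}(J_i-J_{i+1})\,r_i\Big],
\end{gather*}
and for $k\geq0$ put $u_k=-k+\sum_{b\colon\delta_b<k}\nu_b$ and $z_k=\sum_{b\colon\delta_b=k}\nu_b$.

\begin{theorem}\label{thm:dec}
Suppose that $\vec J$ is non-increasing. Let $M\in\cM$ have digits $M_1,\dots,M_n$. Then
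\[
\cN_n(M)=\prod_{j=1}^n\binom{N_j}{M_j}(N_j-M_j)^{\mathbf 1_{\{M\bmod Q_{j-1}>0\}}},\qquad|Z^\pm(\gamma_M)|=z_0 .
\]
If $M\in\cM^\pm$, then $\kappa^\pm(\gamma_M)=\kappa_0$, where
\[
\kappa_k=u_k+z_k\,\frac{\kappa_{k+1}}{\epsilon_k+\kappa_{k+1}} .
\]
The recursion stops at the first $k$ with $z_k=0$, and this $k$ is at most $n-1$. All $\epsilon_k$ equal $1$, except that $\epsilon_0=2$ when $\delta_b=0$ and $r_{b-1}=1$ for some $b\geq2$.

For $M=\min\cM$ and the sign $-$, the set $\cC^\star$ consists of the isometric images of the configurations $\gamma_M\setminus\{w_0,\dots,w_{k-1}\}$, $k\geq0$, where $w_i\in\gamma_M$ lies at a distance $b\geq2$ from $v^{M-1}$ with $\delta_b=i$.
\end{theorem}

\subsection{Discussion}\label{S1.5}

Theorems~\ref{thm:H}, \ref{thm:Gamma} and \ref{thm:C} cover all values of the parameters. To our knowledge the best earlier results for this model are those of \cite{dHJ}. Theorem~\ref{thm:iso} extends their Lemma~2.2, which treats the two monotone cases, and Theorem~\ref{thm:H} extends their Theorem~1.8. Theorems~\ref{thm:Gamma}--\ref{thm:dec} replace their asymptotic Theorems~1.9, 1.13 and 1.16 by identities, and need none of their Assumptions (A2)--(A5).

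The hierarchical mean-field limit follows from Corollary~\ref{cor:Gamma}. Take $N_i=N$ and $J_i=\tilde J_i/N^i$, with $\tilde J_i>0$ fixed and $\sum_{i>\ell}\tilde J_i<h<\sum_{i\geq\ell}\tilde J_i$. Then
\[
\G=\frac{N^\ell}{4\tilde J_\ell}\Big(\sum_{i\geq\ell}\tilde J_i-h\Big)^2+O(N^{\ell-1}),\qquad N\to\infty,
\]
whose leading term is that of \cite[Corollary 1.10]{dHJ}. For the standard interaction $J_i=\tilde J/N^i$, the recursion \eqref{eq:rec} reads
\[
x_n=\frac N2\Big(1-\frac h{\tilde J}\Big),\qquad x_{j-1}=x_j-a_j+\frac{N-1}2 .
\]
If $N$ is odd and $h=\tilde J(1-2/N)$, then every $x_j$ is an integer in $[1,N-1]$. There are then $2^{n-1}$ critical volumes, each of which contributes to \eqref{eq:K}.

For a non-monotone example, take $N=2$ and $\vec J=(1,5,4)$. Then $(\hat J_1,\hat J_2,\hat J_3)=(\frac72,5,4)$, so the reference path runs through level $2$ first, then level $3$, then level $1$. Neither of the two paths in \cite[Lemma 2.2]{dHJ} consists of minimisers. At $h=9$ we find $\G=28$ and $\cM=\{3\}$. The set $\cC^\star$ consists of the $32$ triples in $\cO_3$ and the $16$ pairs at distance $3$. Also $\kappa^-(\gamma_3)=\frac53$ and $\kappa^+(\gamma_3)=\frac{14}3$, so $K^\star=\frac{57}{2240}$. For $h$ slightly below and slightly above $9$, the prefactor is $\frac7{384}$ and $\frac3{80}$, respectively. Its value at a resonance is therefore not obtained by taking a limit. Discontinuities of the prefactor on the square lattice are discussed in \cite{Nov}.

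One case is left unevaluated. If $\vec J$ is not regular \emph{and} $h$ is resonant, then for $K^\star$ we prove only the lower bound in Theorem~\ref{thm:K}(3). These parameters $(\vec J,h)$ lie in finitely many subspaces of codimension two, and $\vec J$ is never monotone there. The obstacle is that $\cO_M$ may split into several isometry classes, on which the optimal $f$ in \eqref{eq:var} need not agree.

Sharp prefactors for Glauber dynamics go back to Bovier and Manzo \cite{BM}. Other graphs that have been studied include the hypercube \cite{Jov}, the configuration model \cite{DHJN} and clustered networks \cite{BGJZ}. Lexicographic orders solve the edge-isoperimetric problem on many Cartesian products \cite{Har,Lin,AC}. Our weighted graph is not such a product, and we do not use these results. The profile $F$ is a discrete relative of the Takagi function. Maximisers of such functions were found digit by digit by Kahane \cite{Kah}, Han and Schied \cite{HS}, and Coons, Coyle and Wood \cite{CCW}. Section~\ref{S3} is in the same spirit, as is the use of symmetry in \cite[Section 4]{dHJ}. The proof of Theorem~\ref{thm:H} adapts the argument of \cite[Section 17.3.1]{BdH} and \cite[Section 2.3]{dHJ}. The case $k=0$ of Lemma~\ref{lem:flat}(a) is essentially \cite[Lemma 3.6]{dHJ}, and the last step in the proof of Theorem~\ref{thm:K}(1) is \cite[Lemma 1.6]{dHJ}.

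\section{Arbitrary pair potentials}\label{S2}

Section~\ref{S2.1} records two identities for the energy and solves an allocation problem (Lemma~\ref{lem:alloc} below). Section~\ref{S2.2} applies this lemma level by level to prove Theorem~\ref{thm:iso}. Section~\ref{S2.3} verifies hypothesis (H).

\subsection{Energy landscape}\label{S2.1}

Let $I(\sigma)=\sum_{\{v,w\}\subseteq\sigma}J_{d(v,w)}$. Since $\partial(\sigma)=D|\sigma|-2I(\sigma)$, the minimisers are the configurations that maximise $I$ at given volume. Counting pairs gives
\begin{equation}\label{eq:sub}
E(\sigma\cup\eta)+E(\sigma\cap\eta)=E(\sigma)+E(\eta)-2\sum_{v\in\sigma\setminus\eta}\ \sum_{w\in\eta\setminus\sigma}J_{d(v,w)} .
\end{equation}
In particular,
\begin{equation}\label{eq:strict}
E(\sigma\cup\{v\})-E(\sigma)>E(\eta\cup\{v\})-E(\eta),\qquad\sigma\subsetneq\eta,\ v\notin\eta .
\end{equation}

In the rest of this subsection, $1=Q_0<Q_1<\dots<Q_k$ are any integers each of which divides the next. We write $y=\sum_{j=1}^ky_jQ_{j-1}$, with $0\leq y_j<Q_j/Q_{j-1}$, for the expansion of $0\leq y<Q_k$. For $\lambda\in\mathbb R^k$ and $0\leq m\leq Q_k$, define
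\[
W_\lambda(m)=\sum_{y=0}^{m-1}\sum_{j=1}^k\lambda_jy_jQ_{j-1}.
\]
This is linear in $\lambda$, and $W_{(1,\dots,1)}(m)=\binom m2$. With $\lambda_{k+1}=0$, the inner sum equals $\sum_j(\lambda_j-\lambda_{j+1})(y\bmod Q_j)$. Summing over $y$ gives
\begin{equation}\label{eq:W}
W_\lambda(m)=\frac12\sum_{j=1}^k(\lambda_j-\lambda_{j+1})\big[(Q_j-1)m-\phi_{Q_j}(m)\big].
\end{equation}

\begin{lemma}\label{lem:alloc}
Let $\lambda_1\geq\dots\geq\lambda_k$. Let $\rho$ and $t$ be the numbers of positive and of non-negative entries of $\lambda$. Fix $N\geq2$ and $0\leq m\leq NQ_k$. Among all $(m^1,\dots,m^N)\in\{0,\dots,Q_k\}^N$ with sum $m$, the quantity $\sum_eW_\lambda(m^e)$ is maximal exactly when
\begin{itemize}
\item[(i)] at most one $m^e$ is not a multiple of $Q_\rho$;
\item[(ii)] all $m^e$ lie in $[sQ_t,(s+1)Q_t]$ for some integer $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Split $W_\lambda=W_{\lambda^+}-W_{\lambda^-}$ according to the positive and negative parts of $\lambda$.

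For $0<a,b<Q$, the difference $\phi_Q(a)+\phi_Q(b)-\phi_Q(a+b)$ equals $2ab$ if $a+b\leq Q$, and $2(Q-a)(Q-b)$ otherwise. Hence $\sum_e\phi_Q(m^e)\geq\phi_Q(m)$, with equality if and only if at most one $m^e$ is not a multiple of $Q$. In \eqref{eq:W} for $\lambda^+$, the coefficients $\lambda^+_j-\lambda^+_{j+1}$ are non-negative, positive for $j=\rho$, and zero for $j>\rho$. Since $Q_j$ divides $Q_\rho$ for $j\leq\rho$, the sum $\sum_eW_{\lambda^+}(m^e)$ is at most a constant depending on $m$, with equality if and only if (i) holds.

The increment $W_{\lambda^-}(y+1)-W_{\lambda^-}(y)=\sum_{j>t}\lambda_j^-y_jQ_{j-1}$ depends only on $\lfloor y/Q_t\rfloor$. Replacing $y$ by $y+Q_t$ raises some digit $j>t$ by one and resets the digits $t<i<j$ from their largest value to $0$. Because $0<\lambda^-_{t+1}\leq\dots\leq\lambda^-_k$, this changes the increment by
\[
\lambda_j^-Q_{j-1}-\sum_{t<i<j}\lambda_i^-(Q_i-Q_{i-1})\geq\lambda_j^-Q_t>0 .
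\]
So the linear interpolation of $W_{\lambda^-}$ is convex, and its maximal intervals of linearity are the intervals $[sQ_t,(s+1)Q_t]$. By Jensen's inequality, $\sum_eW_{\lambda^-}(m^e)\geq NW_{\lambda^-}(m/N)$, with equality if and only if (ii) holds.

It remains to see that (i) and (ii) can hold together. Write $m=(sN+e)Q_t+r$ with $0\leq e<N$ and $0\leq r<Q_t$. Take $e$ entries equal to $(s+1)Q_t$, one equal to $sQ_t+r$, and the others equal to $sQ_t$. This satisfies (ii), and it satisfies (i) because $Q_\rho$ divides $Q_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}\label{S2.2}

\begin{proof}
(1)--(2). We prove, by induction on $n$, statement (2) together with
\begin{equation}\label{eq:claim}
\max_{|\sigma|=m}I(\sigma)=I(\gamma_m)=W_L(m).
\end{equation}
The case $n=0$, a single vertex, is trivial. Use primes for the objects of the lattice with the levels $1,\dots,n-1$ only. We have $\hat J_i=T_n(\hat J_i')$ for $i<n$. By \eqref{eq:sign}, the levels $1,\dots,n-1$ are ordered in the same way in both lattices, and $p_k,q_k$ are the same for $k<n$. Put $\lambda_j=L'_j-J_n$, and let $\rho,t$ be as in Lemma~\ref{lem:alloc}. Then $p_n=Q'_\rho$, $q_n=Q'_t$ and $\pi(t+1)=n$. Furthermore,
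\begin{equation}\label{eq:L}
\begin{aligned}
&L_j=J_n+\lambda_j,&&Q_j=Q_j'&&(j\leq t),\\
&L_{t+1}=J_n,&&Q_{t+1}=N_nQ'_t,\\
&L_{j+1}=J_n+\lambda_j/N_n,\quad&&Q_{j+1}=N_nQ'_j\quad&&(t<j<n).
\end{aligned}
\end{equation}

Let $\sigma$ have volume $m$, and let $\sigma^e$, of volume $m^e$, be its traces on the $N_n$ sub-blocks of $\Lambda$. Vertices in different sub-blocks interact with strength $J_n$. With $W_\lambda$ taken in the radices $Q'_j$, the induction hypothesis gives
\begin{equation}\label{eq:step}
I(\sigma)=J_n\binom m2+\sum_e\Big[I(\sigma^e)-J_n\binom{m^e}2\Big]\leq J_n\binom m2+\sum_eW_\lambda(m^e),
\end{equation}
with equality if and only if every $\sigma^e$ is a minimiser in its sub-block. By Lemma~\ref{lem:alloc}, the right-hand side is maximal exactly when (i) and (ii) hold at level $n$.

The reference path visits the sub-blocks cyclically, adding $Q'_t$ vertices at each visit, and inside each sub-block it follows $\gamma'$. So the traces of $\gamma_m$ are minimisers, and their volumes are those in the last paragraph of the proof of Lemma~\ref{lem:alloc}. Therefore $\gamma_m$ maximises $I$, and (2) follows.

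To evaluate $I(\gamma_m)$, note that $v^m$ is added to a sub-block whose current volume has the digits $m_1,\dots,m_t,m_{t+2},\dots,m_n$. By \eqref{eq:step} with equality, and by \eqref{eq:L},
\[
I(\gamma_{m+1})-I(\gamma_m)=J_nm+\sum_{j\leq t}\lambda_jm_jQ'_{j-1}+\sum_{t<j<n}\lambda_jm_{j+1}Q'_{j-1}=\sum_{j=1}^nL_jm_jQ_{j-1}.
\]
This proves \eqref{eq:claim}. By \eqref{eq:W},
\[
\partial(\gamma_m)=\Big[D-\sum_jc_j(Q_j-1)\Big]m+\sum_jc_j\phi_{Q_j}(m).
\]
Taking $m=Q_n$ shows that
\begin{equation}\label{eq:D}
D=\sum_jc_j(Q_j-1),
\end{equation}
and (1) follows.

(3). The complement of a minimiser is a minimiser. So it suffices to show that from every non-empty minimiser we can remove one vertex and obtain a minimiser. We use induction on $n$. If some $m^e$ is not a multiple of $p_n$, then select that sub-block. This $m^e$ lies in the interior of the interval in (ii), so lowering it by one preserves (i) and (ii). Otherwise select a sub-block with the largest $m^e$. Lowering it by one preserves (i). It also preserves (ii), with $s$ replaced by $s-1$ in case all the volumes equal $sq_n$. In the selected sub-block, remove a vertex supplied by the induction hypothesis. The result is a minimiser by (2).

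(4). For regular $\vec J$ we have $p_k=q_k$. If a $k$-block contains $(sN_k+e)q_k+r$ spins $+1$, then (i) and (ii) force $e$ sub-blocks to contain $(s+1)q_k$ of them, one further sub-block to contain $sq_k+r$, and the others to contain $sq_k$. Isometries can permute the sub-blocks and act independently inside each of them. Both claims follow by induction on $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H}}\label{S2.3}

Every path from $\boxminus$ to $\boxplus$ takes every volume, and $\gamma$ consists of minimisers. Hence
\begin{equation}\label{eq:maxF}
\G=\max_mF(m).
\end{equation}

\begin{proof}
If $h\geq D$, then by \eqref{eq:flip} no upward flip raises the energy. So $V_\sigma=0$ for all $\sigma\neq\boxplus$, and (H) fails.

Let $h<D$, so that $\G\geq F(1)=D-h>0$. Let $k'$ be the smallest $k\geq1$ with $F(k)\leq0$, which exists because $F(Q_n)<0$. Fix $\sigma\notin\{\boxminus,\boxplus\}$ and $v\notin\sigma$. Every singleton is a minimiser, so there is a path $(\xi_k)$ as in Theorem~\ref{thm:iso}(3) with $\xi_1=\{v\}$. We claim that
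\begin{equation}\label{eq:Hineq}
E(\sigma\cup\xi_k)-E(\sigma)<F(k),\qquad1\leq k\leq k' .
\end{equation}
If $\sigma\cap\xi_k\neq\emptyset$, then $1\leq|\sigma\cap\xi_k|<k'$ because $v\in\xi_k\setminus\sigma$. Hence $E(\sigma\cap\xi_k)>0$, and \eqref{eq:sub} gives the claim. If $\sigma\cap\xi_k=\emptyset$, then the double sum in \eqref{eq:sub} is positive, which again gives the claim.

By \eqref{eq:Hineq}, the path $(\sigma\cup\xi_k)_{0\leq k\leq k'}$, with repetitions deleted, stays strictly below $E(\sigma)+\G$ and ends strictly below $E(\sigma)$. So $V_\sigma<\G$. Iterating this, we see that every $\eta$ with $E(\eta)<0$ satisfies $\Phi(\eta,\boxplus)<\G$, and therefore $\Phi(\boxminus,\eta)\geq\G$. So $V_\boxminus=\G$, and (H) holds.
\end{proof}

\section{Global maximum along the reference path}\label{S3}

In Section~\ref{S3.1} we show that the maximum of a parabola plus an even periodic function lies in the period that contains the vertex of the parabola. In Section~\ref{S3.2} we apply this at each scale $Q_j$.

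\subsection{A reflection lemma}\label{S3.1}

\begin{lemma}\label{lem:reflect}
Let $\psi\colon\mathbb Z\to\mathbb R$ be even and $Q$-periodic. Let $N\geq2$ be an integer, $L>0$ and $x\leq N$. Consider $\Psi(y)=\psi(y)-L(y-xQ)^2$ on $\{0,\dots,NQ\}$. Call $[aQ,(a+1)Q]$ a good interval when $a\in\{0,\dots,N-1\}$ and $a\leq x_+\leq a+1$. Then every maximiser of $\Psi$ lies in a good interval, and every good interval contains a maximiser.
\end{lemma}

\begin{proof}
Suppose that $y$ lies in no good interval. If $y>xQ$, then $y>0$, and we choose $b$ with $bQ<y\leq(b+1)Q$. Since $[bQ,(b+1)Q]$ is not good, $x_+<b$. If $y<xQ$, then we choose $b$ with $(b-1)Q\leq y<bQ$. Since $[(b-1)Q,bQ]$ is not good, $x>b$. In both cases $1\leq b\leq N-1$, the point $bQ$ lies strictly between $y$ and $xQ$, and $|y-bQ|\leq Q$. So $y'=2bQ-y$ lies in $\{0,\dots,NQ\}$ and is strictly closer to $xQ$ than $y$ is. As $\psi(y')=\psi(y)$, the point $y$ is not a maximiser.

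If there are two good intervals, then $x$ is an integer. The reflection in $xQ$ then exchanges them and preserves $\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Gamma} and Corollary~\ref{cor:Gamma}}\label{S3.2}

\begin{proof}[Proof of Theorem~\ref{thm:Gamma}]
We first check that $x_j\leq N_{\pi(j)}$, that is, $g_j\leq2L_jQ_j$, so that the choice of $a_j$ is always possible. This is clear for $j=n$. If it holds for $j\geq 2$, then
\[
g_{j-1}=\big[c_{j-1}+2L_j(x_j-a_j)\big]Q_{j-1}\leq(c_{j-1}+2L_j)Q_{j-1}\leq2L_{j-1}Q_{j-1}.
\]

Put $A_j=\sum_{i>j}a_iQ_{i-1}$. We claim that
\begin{equation}\label{eq:local}
F(A_j+y)=F(A_j)+\sum_{i<j}c_i\phi_{Q_i}(y)+y\,(g_j-L_jy),\qquad0\leq y\leq Q_j .
\end{equation}
For $j=n$ this is \eqref{eq:F}. Assume it for some $j\geq2$, and substitute $y=a_jQ_{j-1}+y'$ with $0\leq y'\leq Q_{j-1}$. The sum over $i<j$ is $Q_{j-1}$-periodic, and its last term is $c_{j-1}y'(Q_{j-1}-y')$. Hence
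\[
F(A_{j-1}+y')-F(A_{j-1})=\sum_{i<j-1}c_i\phi_{Q_i}(y')+c_{j-1}y'(Q_{j-1}-y')+y'(g_j-2a_jL_jQ_{j-1}-L_jy').
\]
By \eqref{eq:rec} and $c_{j-1}+L_j=L_{j-1}$, this is \eqref{eq:local} for $j-1$.

Up to an additive constant, the right-hand side of \eqref{eq:local} has the form in Lemma~\ref{lem:reflect}, with $Q=Q_{j-1}$, $N=N_{\pi(j)}$, $L=L_j$ and $x=x_j$. So, for $j\geq2$, the maximisers of $F$ on $[A_j,A_j+Q_j]$ are precisely its maximisers on the intervals $[A_{j-1},A_{j-1}+Q_{j-1}]$ that correspond to the admissible choices of $a_j$. For $j=1$, \eqref{eq:local} is a concave parabola with vertex $x_1$, and its maximisers are the admissible choices of $a_1$. This identifies $\cM$.

Finally, \eqref{eq:local} with $y=a_jQ_{j-1}$ gives $F(A_{j-1})-F(A_j)=L_jQ_{j-1}^2a_j(2x_j-a_j)$. Sum over $j$ and use \eqref{eq:maxF}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Gamma}]
By \eqref{eq:D}, $G_1=D+L_1-h>0$, so $\ell$ exists. Downward induction shows that $a_j=0$ for $j>\ell$ and $g_j=G_j$ for $j\geq\ell$. By \eqref{eq:local},
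\[
\G=\frac{G_\ell^2}{4L_\ell}+\max_{0\leq y\leq Q_\ell}\Big[\sum_{i<\ell}c_i\phi_{Q_i}(y)-L_\ell(y-x_\ell Q_{\ell-1})^2\Big].
\]
Use $0\leq\phi_Q\leq Q^2/4$. For the lower bound, take for $y$ an integer nearest to $x_\ell Q_{\ell-1}\in(0,Q_\ell]$.
\end{proof}

\section{Critical configurations and prefactor}\label{S4}

In Section~\ref{S4.1} we show that the plateaus attached to the critical minimisers are made of trees (Lemma~\ref{lem:flat} below). From this we deduce Theorem~\ref{thm:C} in Section~\ref{S4.2} and Theorem~\ref{thm:K} in Section~\ref{S4.3}.

A \emph{gap} is a maximal interval of $\{0,\dots,Q_n\}\setminus\cM$. Since $\G>0$, the first gap contains $0$ and the last gap contains $Q_n$. A configuration with volume $M\in\cM$ has energy at least $\G$, with equality if and only if it lies in $\cO_M$. So the volumes that occur in a well all lie in one gap. By Theorem~\ref{thm:iso}(3), all minimisers lie in $S^\star$. Those with volume in the first gap lie in $S_\boxminus$, and those with volume in the last gap lie in $S_\boxplus$.

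\subsection{Plateaus}\label{S4.1}

\begin{lemma}\label{lem:flat}
Let $M\in\cM^-$, and let $\eta_0\supset\dots\supset\eta_k$ be as in \eqref{eq:flat} with the sign $-$.\\
{\rm (a)} $u^-(\eta_k)\geq1$. All the neighbours counted by $u^-(\eta_k)$ lie in one well, and this well meets $\cO_{M-1}$.\\
{\rm (b)} If $k\geq1$, then $u^+(\eta_k)=0$. Moreover $Z^+(\eta_1)\subseteq\cO_M$, and $Z^+(\eta_k)=\{\eta_{k-1}\}$ for $k\geq2$.\\
{\rm (c)} If $k\geq1$, then $|\eta_k|$ lies in the gap that contains $M-1$.\\
The same statements hold for $M\in\cM^+$ with the two directions interchanged.
\end{lemma}

\begin{proof}
(a) By Theorem~\ref{thm:iso}(3), there is a $w\in\eta_0$ with $\eta_0\setminus\{w\}\in\cO_{M-1}$. This configuration has energy $F(M-1)<\G$. Let $S$ be its well. Suppose that $w\in\eta_i$ and $\eta_i\setminus\{w\}\in S$. If $v\in\eta_i\setminus\{w\}$ satisfies $E(\eta_i\setminus\{v\})\leq\G$, then \eqref{eq:sub} gives
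\[
E(\eta_i\setminus\{v,w\})<E(\eta_i\setminus\{v\})+E(\eta_i\setminus\{w\})-\G<\G,
\]
and so $\eta_i\setminus\{v,w\}\in S$. The vertex in $\eta_i\setminus\eta_{i+1}$ is such a $v$. By induction, $w\in\eta_k$ and $\eta_k\setminus\{w\}\in S$. If now $v\in\eta_k\setminus\{w\}$ and $E(\eta_k\setminus\{v\})<\G$, then $\eta_k\setminus\{v\}$ lies in $S$ because its neighbour $\eta_k\setminus\{v,w\}$ does.

(b) The upper neighbours of $\eta_1$ have volume $M$, which settles the case $k=1$. Let $k\geq2$, and let $\eta_k\cup\{v\}$ be an upper neighbour of $\eta_k$ other than $\eta_{k-1}$. Then $v\notin\eta_{k-1}$. By \eqref{eq:strict} and the induction hypothesis $u^+(\eta_{k-1})=0$,
\[
E(\eta_k\cup\{v\})-\G>E(\eta_{k-1}\cup\{v\})-\G\geq0 .
\]

(c) Otherwise, let $i\geq1$ be minimal with $M-i\in\cM$, so that $i\leq k$. Then $i\geq2$, $M-i+1\notin\cM$ and $\eta_i\in\cO_{M-i}$. By Theorem~\ref{thm:iso}(3), $\eta_i$ has an upper neighbour of energy $F(M-i+1)<\G$. This contradicts (b).

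For the last assertion, apply the same argument to $\sigma\mapsto E(\Lambda\setminus\sigma)$. This function also satisfies \eqref{eq:sub}, and it has the same minimisers at each volume.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}\label{S4.2}

\begin{proof}
Let $M=\min\cM$. The well in Lemma~\ref{lem:flat}(a) is then $S_\boxminus$, so every $\eta_k\in\cT^-_M$ has a neighbour in $S_\boxminus$. From $\eta_k$ we can move through $\eta_{k-1},\dots,\eta_0$ and then along an increasing path of minimisers to $\boxplus$. This path lies in $S^\star$. It avoids $S_\boxminus$, whose elements have energy $<\G$ and volume $<M$. Hence $\cT^-_M\subseteq\cC^\star$.

Conversely, let $\eta\in\cC^\star$. Then $|\eta|\leq M$. Take a path from $\eta$ to $\boxplus$ in $S^\star\setminus S_\boxminus$, and stop it when it first reaches volume $M$. It is then in $\cO_M$. By Lemma~\ref{lem:flat}(a)--(b), every element of $S^\star$ of volume $<M$ that has a neighbour in $\cT^-_M$ belongs to $\cT^-_M\cup S_\boxminus$. Following the stopped path backwards, we find that $\eta\in\cT^-_M$.

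For any $M\in\cM$, an optimal path can take the volume $M$ only in $\cO_M$. By Theorem~\ref{thm:iso}(3), each element of $\cO_M$ lies on an optimal path that meets $\cO_M$ nowhere else.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:K}}\label{S4.3}

We regard $S^\star$ as a network with unit conductances. Consider the following sets of edges of $S^\star$:
\begin{itemize}
\item for $M\in\cM^-$, the set $\cB^-_M$ of edges whose upper end lies in $\cT^-_M$;
\item for $M\in\cM^+$, the set $\cB^+_M$ of edges whose lower end lies in $\cT^+_M$;
\item for $M\in\cM\setminus\cM^+$, the set $\cB^0_M$ of the $C^0_M$ edges between $\cO_M$ and $\cO_{M+1}$.
\end{itemize}
By Lemma~\ref{lem:flat}, the elements of $\cT^-_M\setminus\cO_M$ have $u^+=0$ and volume in the gap just below $M$, whereas all elements of any $\cT^+_{M'}$ have $u^+\geq1$. Together with the symmetric statement, this shows that the sets $\cT^\pm_M\setminus\cO_M$ are pairwise disjoint, and that so are the above sets of edges. By Lemma~\ref{lem:flat}(b), every edge of $S^\star$ that touches $\cT^\pm_M\setminus\cO_M$ lies in $\cB^\pm_M$. Every edge that touches $\cO_M$, $M\in\cM$, lies in one of the above sets.

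\begin{lemma}\label{lem:cond}
Let $M\in\cM^\pm$. Suppose that $f=x$ on $\cO_M$ and $f=y$ on all wells that meet $\cO_{M\pm1}$. Then the minimum of $\sum_{\{\sigma,\eta\}\in\cB^\pm_M}[f(\sigma)-f(\eta)]^2$ over the values of $f$ on $\cT^\pm_M\setminus\cO_M$ equals $C^\pm_M(x-y)^2$.
\end{lemma}

\begin{proof}
We treat the sign $-$. By Lemma~\ref{lem:flat}(b), $\cT^-_M\setminus\cO_M$ is a disjoint union of trees rooted at its elements of volume $M-1$, in which the children of $\eta$ are the elements of $Z^-(\eta)$. By Lemma~\ref{lem:flat}(a), each $\eta\in\cT_M^-$ has $u^-(\eta)$ edges to the set on which $f=y$.

For $\eta$ in one of the trees, the effective conductance from $\eta$ to that set through the subtree of $\eta$ is $\kappa^-(\eta)$. This follows by induction from the leaves. Indeed, a child $\eta'$ has $|Z^+(\eta')|=1$ and contributes a unit edge in series with the conductance $\kappa^-(\eta')$, which gives the term $\kappa^-(\eta')/(1+\kappa^-(\eta'))$ in \eqref{eq:kappa}. A root $\eta$ is joined to $\cO_M$ by $|Z^+(\eta)|$ parallel edges. The total conductance is therefore
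\[
\sum_{\xi\in\cO_M}u^-(\xi)+\sum_{\text{roots }\eta}\frac{|Z^+(\eta)|\,\kappa^-(\eta)}{|Z^+(\eta)|+\kappa^-(\eta)}=\sum_{\xi\in\cO_M}\kappa^-(\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $R$ be the right-hand side of \eqref{eq:K}. List the gaps and the critical volumes in increasing order. Each pair of consecutive items in this list corresponds to exactly one of the sets $\cB^-_M,\cB^+_M,\cB^0_M$. Let $C_1,C_2,\dots$ be the corresponding numbers $C^-_M,C^+_M,C^0_M$, so that $R=\sum_i1/C_i$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:series}
\min\Big\{\sum_iC_i(y_{i-1}-y_i)^2\Big\}=\frac1R,
\end{equation}
where the minimum runs over all assignments of values $y_i$ to the items, with value $1$ for the first gap and $0$ for the last. The minimising values lie in $[0,1]$.

(3). Take these minimising values. On $\cO_M$, $M\in\cM$, let $f$ be the value of $M$. On the sets $\cT^\pm_M\setminus\cO_M$, choose $f$ optimally as in Lemma~\ref{lem:cond}. On every other element of $S^\star$, let $f$ be the value of the gap that contains its volume. This $f$ is allowed in \eqref{eq:var}, and it is constant along every edge outside the sets $\cB^-_M,\cB^+_M,\cB^0_M$. By Lemma~\ref{lem:cond} and \eqref{eq:series}, $1/K^\star\leq1/R$.

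(2). The isometries of $\Lambda$ preserve $E$, fix $\boxminus$ and $\boxplus$, and permute the wells. By convexity, the average over all isometries of an optimal $f$ in \eqref{eq:var} is again optimal. So we may take $f$ invariant. By Theorem~\ref{thm:iso}(4), $f$ is then constant on every $\cO_m$. For $m$ ranging over a gap, the configurations $\gamma_m$ lie in a single well. Hence $f$ takes one and the same value on all the wells that contain a minimiser with volume in that gap. Discard the edges outside the sets $\cB^-_M,\cB^+_M,\cB^0_M$. Then Lemma~\ref{lem:cond} and \eqref{eq:series} give $1/K^\star\geq1/R$, and (3) gives equality. The expressions for $C^\pm_M$ and $C^0_M$ follow from Theorem~\ref{thm:iso}(4).

(1). By non-resonance and Lemma~\ref{lem:flat}(a), the neighbours in $S^\star$ of $\xi\in\cO_M$ are $u^-(\xi)$ elements of $S_\boxminus$ and $u^+(\xi)$ elements of $S_\boxplus$. So the Dirichlet form in \eqref{eq:var} is at least
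\[
\sum_{\xi\in\cO_M}\Big(u^-(\xi)[1-f(\xi)]^2+u^+(\xi)f(\xi)^2\Big),
\]
with equality when $f=1$ at all volumes below $M$ and $f=0$ at all volumes above $M$. Minimising over each $f(\xi)$ gives the claim.
\end{proof}

\section{Non-increasing pair potential}\label{S5}

In this section we prove Theorem~\ref{thm:dec} by listing all the sequences \eqref{eq:flat}. By the convention in Section~\ref{S1.1}, $\vec J$ is strictly decreasing. So $\pi$ is the identity, $c_i=J_i-J_{i+1}>0$ with $J_{n+1}=0$, and $q_k=Q_{k-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
The formula for $\cN_n(M)$ is the recursion in Theorem~\ref{thm:iso}(4), in which full and empty blocks contribute a factor $1$. For the rest we treat the sign $-$. The sign $+$ follows by taking complements, since $\Lambda\setminus\gamma_M$ is an isometric image of $\gamma_{Q_n-M}$.

\emph{Single flips.} The $b$-block around $v^{M-1}$ contains exactly $r_b$ vertices outside $\gamma_M$. In particular, $r_1\leq\dots\leq r_n$. Say that $w\in\gamma_M$ has \emph{class} $b=\max\{d(w,v^{M-1}),1\}$. There are $\nu_b$ vertices of class $b$. For such a vertex $w$, the $i$-block around $w$ is contained in $\gamma_M$ when $i<b$, and it is the $i$-block around $v^{M-1}$ when $i\geq b$. Since $J_d=\sum_{i\geq d}c_i$, comparing the removal of $w$ with the removal of $v^{M-1}$ in \eqref{eq:flip} gives
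\[
E(\gamma_M\setminus\{w\})-\G=\Delta_b:=F(M-1)-\G+2\sum_{i<b}c_ir_i=2J_b\delta_b .
\]
Hence $|Z^-(\gamma_M)|=z_0$ and $u^-(\gamma_M)=u_0$.

From now on let $M\in\cM^-$. Then $\Delta_1<0$, and $\Delta_b$ is non-decreasing in $b$. If $\Delta_b\geq0$ and $b<n$, then $r_i>0$ for some $i<b$. So $r_b>0$ and $\Delta_{b+1}>\Delta_b$, which implies $\delta_{b+1}>\delta_b$. Thus the sequence $(\delta_b)$ starts out negative, and it is strictly increasing from its first non-negative term onwards.

\emph{Repeated flips.} We show by induction on $k$ that the sequences \eqref{eq:flat} starting at $\gamma_M$ are those with $\eta_k=\gamma_M\setminus\{w_0,\dots,w_{k-1}\}$, where $w_i$ has a class $b_i$ with $\delta_{b_i}=i$. For such a sequence, $2\leq b_0<\dots<b_{k-1}$, and so $k\leq n-1$. By \eqref{eq:flip}, removing a further vertex $w$ of class $b$ changes the energy by
\[
\Delta_b-2\sum_{l<k}J_{d(w,w_l)} .
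\]
If $k=0$ or $b>b_{k-1}$, then $d(w,w_l)=b$ for all $l<k$, and the change is $2J_b(\delta_b-k)$. If $b\leq b_{k-1}$, then $\delta_b<k$. In that case let $i$ be minimal with $b\leq b_i$. Then $d(w,w_l)\leq b_i$ for $l\leq i$, and the change is at most $\Delta_{b_i}-2(i+1)J_{b_i}=-2J_{b_i}<0$. In both cases the change has the sign of $\delta_b-k$. This completes the induction, and it shows that $u^-(\eta_k)=u_k$ and $|Z^-(\eta_k)|=z_k$. The description of $\cC^\star$ now follows from Theorems~\ref{thm:iso}(4) and \ref{thm:C}.

\emph{Upper neighbours.} In view of \eqref{eq:kappa}, it remains to check that $|Z^+(\eta_{k+1})|=\epsilon_k$. For $k\geq1$ this is Lemma~\ref{lem:flat}(b). Let $k=0$ and $b=b_0$. Since $\Delta_b=0$, we have $r_{b-1}>0$. So exactly two $(b-1)$-blocks are partly filled by $\eta_1$: the one around $w_0$, with one vertex missing, and the one around $v^{M-1}$, with $r_{b-1}$ vertices missing. An element of $\cO_M$ has at most one partly filled $(b-1)$-block, so the added vertex must complete one of these two blocks. Completing the first gives $\gamma_M$. Completing the second is possible only when $r_{b-1}=1$. It then gives an isometric image of $\gamma_M$, because the two blocks lie in the same $b$-block.
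\end{proof}

\end{document}
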